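\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathbf{L}}

\begin{document}
\title{Complex forms and the critical points of a five-dimensional functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We describe all critical points of Hitchin's five-dimensional invariant functional, allowing a twist by any closed three-form and making no assumption on the degree zero component. Each is given locally by a closed complex form on $\R^3$ whose spinor norm is real, and this form is unique up to explicit transformations. The solutions which were previously excluded involve two free functions of three variables, and they occur on compact manifolds which do not fibre over the circle. We also prove the sharp bound $b_1+b_2\ge 3$ and give a necessary and sufficient condition for existence along the fibres of a torus bundle.
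\end{abstract}

\section{Introduction}

In \cite{Hit} Hitchin introduced a variational problem for a pair $\rho=(\rho_1,\rho_2)$ of closed even forms on a five-manifold. The forms are treated as spinors for $T\oplus T^*$, and the functional comes from the quartic invariant of $Spin(5,5)\times GL(2,\R)$ in the list of Sato and Kimura \cite{Sat}. He showed that a critical point carries three Courant-commuting sections. Assuming that {\it the degree zero component of $\rho$ is non-zero}, he then identified the geometry \cite[Theorem 5]{Hit}. It amounts to a closed two-form $\omega$, a volume form, and two commuting vector fields which preserve both and on which $\omega$ takes a non-zero constant value. When $\omega$ has maximal rank there is also a local normal form with constant coefficients.

The degree zero component is part of the cohomology class on which the functional is varied, so the assumption cannot be achieved by a perturbation within the class. Moreover, if the problem is twisted by a three-form $H$ which is not exact, that component is forced to vanish, and the theorem applies to no critical point at all.

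In the first part of this paper we remove the assumption. The idea is to use only two of the three sections, chosen to span a positive definite plane, and to work with $\rho_1+i\rho_2$. The equations then become linear, apart from one algebraic condition. Theorem \ref{main} shows that every critical point, near every point and for every $H$, is given by a closed complex form $\Psi=\Psi_0+\Psi_1+\Psi_2+\Psi_3$ on $\R^3$ such that
$$\Psi_1\wedge\Psi_2-\Psi_0\Psi_3$$
is a real volume form. It also says exactly when two such forms give the same structure. Hitchin's case is $\Psi_0\ne0$. When $\Psi_0=0$ we solve the algebraic condition as well, in terms of two arbitrary functions (Theorem \ref{free}).

The second part concerns compact manifolds. A solution with $\Psi_0\ne 0$ makes the manifold fibre over the two-torus. We show that in general it need not even fibre over the circle, and that this already happens for $H=0$ (Theorem \ref{nofibre}). What survives is the bound $b_1+b_2\ge3$, which is sharp (Theorem \ref{betti}). On principal $T^2$-bundles we find the exact condition for the existence of the new solutions with the two sections lying along the fibres (Theorem \ref{bundle}). It holds for every such bundle over a three-manifold with $b_1\ge2$. We do not obtain a list of all compact five-manifolds which carry a critical point.

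We know of no earlier treatment of the case $\Psi_0=0$. The closest work is that of Rubio \cite{Rub} who, following a suggestion of Baraglia, studied {\it real} closed forms on a three-manifold for which the expression above is nowhere zero. He proved that they exist with $\Psi_0=0$ precisely on mapping tori, and that they are unchanged, up to equivalence, by small deformations in their cohomology class. Neither property holds for the complex forms which arise here. Our passage from five dimensions to three is an elementary instance of the non-isotropic reduction of Courant algebroids in \cite{BCG}.

\section{The functional}

\subsection{The twisted setting}

Let $M$ be a connected oriented five-manifold, $H$ a real closed three-form, and $d_H=d-H\wedge$. As in \cite{Hit} we put
$$(X+\xi,X+\xi)=i_X\xi,\qquad (X+\xi)\cdot\varphi=i_X\varphi+\xi\wedge\varphi .$$
A real two-form $B$ acts on forms by wedge product with $\exp B$. This is compatible with the action $X+\xi\mapsto X+\xi-i_XB$ on sections, and it transforms $d_H$ into $d_{H+dB}$. By an {\it equivalence} we mean an orientation-preserving diffeomorphism combined with such a B-field, acting on $H$ as well as on forms. In an equivalence between two untwisted structures $B$ is closed.

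A section $u=X+\xi$ defines an operator on forms
\begin{equation}
\LL_u=d_H\,u+u\,d_H={\mathcal L}_X+(d\xi-i_XH)\wedge ,
\label{lie}
\end{equation}
the sum of an infinitesimal diffeomorphism and an infinitesimal B-field. Its commutator with Clifford multiplication by $v=Y+\eta$ is Clifford multiplication by
\begin{equation}
[u,v]=[X,Y]+{\mathcal L}_X\eta-i_Yd\xi+i_Yi_XH .
\label{bracket}
\end{equation}
We shall only use this when $(u,v)$ is constant, and it is then the twisted Courant bracket.

\subsection{Pairs of spinors}

We recall the algebra of \cite[\S4.1]{Hit}, with normalizations suited to our purpose. The pairing of even and odd forms
$$\langle\varphi,\chi\rangle=\varphi_0\chi_5-\varphi_2\wedge\chi_3+\varphi_4\wedge\chi_1$$
is invariant under B-fields, and $\langle\varphi',u\cdot\varphi\rangle$ is symmetric in the even forms $\varphi,\varphi'$. Define $P(\varphi,\varphi')\in\Lambda^5T^*\otimes(T\oplus T^*)$ by
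$$(P(\varphi,\varphi'),u)=\tfrac14\langle\varphi',u\cdot\varphi\rangle ,$$
and put $Q(\varphi)=P(\varphi,\varphi)$. These are extended to complex forms bilinearly. Let $\varphi=c+\omega+\psi$ be the decomposition by degree, and write $\psi=i_Y\phi$ for a volume form $\phi$. Expanding the pairing gives
\begin{equation}
Q(\varphi)=\phi\otimes(X-i_Y\omega),\qquad i_X\phi=c\psi-\tfrac12\omega^2 .
\label{Q}
\end{equation}
If $c\ne0$ a B-field reduces $\omega$ to zero, and then $Q(\varphi)=\phi\otimes cY$. By continuity it follows that for all $\varphi$
\begin{equation}
(Q(\varphi),Q(\varphi))=0,\qquad Q(\varphi)\cdot\varphi=0 .
\label{fierz}
\end{equation}

The quartic invariant of a real pair $\rho=(\rho_1,\rho_2)$ is $f=(Q(\rho_1),Q(\rho_2))$. It is unchanged by $SL(2,\R)$, and the pair is {\it stable} if $f$ is nowhere zero. Write $\rho_j=c_j+\omega_j+\psi_j$. The equation $d_H\rho=0$ reads
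\begin{equation}
dc_j=0,\qquad d\omega_j=c_jH,\qquad d\psi_j=H\wedge\omega_j .
\label{closed}
\end{equation}
Changing the signs of $\omega_1,\omega_2$ and $H$ preserves these equations and changes the sign of $f$. So we lose nothing by assuming, as we shall from now on, that $f<0$. Define the positive volume form $\phi$ and three sections $v_{jl}$ by
$$f=-2\phi^2,\qquad P(\rho_j,\rho_l)=\phi\otimes v_{jl}.$$
Now apply (\ref{fierz}) to $z_1\rho_1+z_2\rho_2$ and compare coefficients. The first identity gives $f=-2(P(\rho_1,\rho_2),P(\rho_1,\rho_2))$ and shows that the only non-zero inner products are
$$(v_{12},v_{12})=1,\qquad (v_{11},v_{22})=-2 .$$
The second gives $v_{11}\cdot\rho_1=0=v_{22}\cdot\rho_2$, and allows us to define odd forms
\begin{equation}
\hat\rho_1=v_{12}\cdot\rho_1=-\tfrac12v_{11}\cdot\rho_2,\qquad
\hat\rho_2=-v_{12}\cdot\rho_2=\tfrac12v_{22}\cdot\rho_1 .
\label{hat}
\end{equation}
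We write $\theta_j$ and $\chi_j$ for the components of $\hat\rho_j$ of degree one and three. From the definition of $P$,
\begin{equation}
\langle\rho_2,\hat\rho_1\rangle=-\langle\rho_1,\hat\rho_2\rangle=4\phi,\qquad
\langle\rho_1,\hat\rho_1\rangle=\langle\rho_2,\hat\rho_2\rangle=0 .
\label{pairing}
\end{equation}

\subsection{The equations}

Differentiating $f$ gives $\dot f=\frac12\phi\,(\langle\dot\rho_1,v_{22}\cdot\rho_1\rangle+\langle\dot\rho_2,v_{11}\cdot\rho_2\rangle)$, and hence
\begin{equation}
4\dot\phi=\langle\dot\rho_2,\hat\rho_1\rangle-\langle\dot\rho_1,\hat\rho_2\rangle .
\label{var}
\end{equation}
By Stokes' theorem, the critical points of $\int_M\phi$ on a $d_H$-cohomology class are the stable pairs with
$$d_H\rho=0,\qquad d_H\hat\rho=0 .$$
We call such a pair a {\it solution}, whether or not $M$ is compact. The $\theta_j$ are then closed, and the degree zero component is a constant $c=c_1+ic_2$.

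For $H=0$, Hitchin proved that the first condition below implies the other two. The converse is also true.

\begin{prp}\label{commute}
For a stable pair with $d_H\rho=0$ the following are equivalent:
\begin{itemize}
\item[(i)] $d_H\hat\rho=0$;
\item[(ii)] $\LL_v\rho=0$ for $v=v_{11},v_{12},v_{22}$;
\item[(iii)] the sections $v_{11},v_{12},v_{22}$ Courant-commute.
\end{itemize}
\end{prp}

\begin{prf}
We have $\LL_v\rho=d_H(v\cdot\rho)$, so (i) and (ii) are equivalent by (\ref{hat}). The construction of $\phi$ and $v_{jl}$ is equivariant under diffeomorphisms and B-fields. Hence if $\LL_v\rho=0$, the vector field part of $v$ preserves $\phi$ and $[v,v_{jl}]=0$. Thus (ii) implies (iii).

Assume (iii). Since $v_{11}\cdot\rho_1=0$ we have $\LL_{v_{11}}\rho_1=0$. By (\ref{hat}), $\rho_2=-\frac12v_{12}\cdot v_{22}\cdot\rho_1$, and $\LL_{v_{11}}$ commutes with both Clifford multiplications. So $0=\LL_{v_{11}}\rho_2=-2d_H\hat\rho_1$. In the same way $\rho_1=-\frac12v_{12}\cdot v_{11}\cdot\rho_2$ gives $0=\LL_{v_{22}}\rho_1=2d_H\hat\rho_2$.
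\end{prf}

\section{The geometrical structure}

\subsection{A complex spinor}\label{cx}

Put
$$\tau=\rho_1+i\rho_2,\qquad e_1=\tfrac12(v_{11}-v_{22}),\qquad e_2=v_{12},\qquad e=e_1+ie_2 .$$
Then $e_1,e_2$ are orthonormal and
\begin{equation}
Q(\tau)=2\phi\otimes e,\qquad e\cdot\tau=0,\qquad e_2\cdot\tau=\hat\rho_1-i\hat\rho_2 .
\label{tau}
\end{equation}
Conversely, suppose that $Q(\tau)=2\phi\otimes(e_1+ie_2)$ for a real volume form $\phi$ and real orthonormal sections $e_1,e_2$. The imaginary part says that $P(\rho_1,\rho_2)=\phi\otimes e_2$, so $f=-2\phi^2$. Thus the pair is stable and, with the orientation given by $\phi$, these are its volume form and sections.

Write $e_j=X_j+\eta_j$. Since $T^*$ is isotropic and the plane spanned by $e_1,e_2$ is definite, the vector fields $X_1,X_2$ are linearly independent {\it everywhere}. This is the reason for choosing such a plane. For a solution they commute and preserve $\phi$.

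A global B-field with $B(X_1,X_2)=\eta_1(X_2)$ arranges that $\eta_j(X_l)=\delta_{jl}$. Put
$$A=\eta_1+i\eta_2,\qquad \kappa=1-i\eta_1\wedge\eta_2 ,$$
and call a form {\it horizontal} if its contractions with $X_1$ and $X_2$ vanish.

\begin{lem}\label{alg}
Let $e_j=X_j+\eta_j$ satisfy $\eta_j(X_l)=\delta_{jl}$. The even complex forms annihilated by $e$ are the forms
\begin{equation}
\tau=\kappa\wedge(\Psi_0+\Psi_2)+iA\wedge(\Psi_1+\Psi_3),
\label{ansatz}
\end{equation}
where $\Psi_m$ is a horizontal complex $m$-form. They satisfy
\begin{eqnarray}
Q(\tau)&=&\eta_1\wedge\eta_2\wedge\nu\otimes e,\qquad \nu=\Psi_1\wedge\Psi_2-\Psi_0\Psi_3,\label{nu}\\
e_2\cdot\tau&=&i\bar A\wedge(\Psi_0+\Psi_2)-\bar\kappa\wedge(\Psi_1+\Psi_3).\label{e2}
\end{eqnarray}
\end{lem}

\begin{prf}
Any form is uniquely a combination of $\kappa,\bar\kappa,A,\bar A$ with horizontal coefficients, and
$$e\cdot\kappa=0,\qquad e\cdot A=0,\qquad e\cdot\bar\kappa=2A,\qquad e\cdot\bar A=2\kappa .$$
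This gives (\ref{ansatz}). The conjugate formulas give (\ref{e2}), since $e\cdot\tau=0$ implies $e_2\cdot\tau=\frac i2\bar e\cdot\tau$.

We also have $\tau=\frac14e\cdot\bar e\cdot\tau$. So if $(u,e)=0$ then $u\cdot\tau=e\cdot\tau'$ for an even form $\tau'$, and
$$\langle\tau,u\cdot\tau\rangle=\langle\tau,e\cdot\tau'\rangle=\langle\tau',e\cdot\tau\rangle=0 .$$
Hence $Q(\tau)$ is a multiple of $e$, and it is enough to find its vector part. The components of $\tau$ are $c=\Psi_0$ and
$$\omega=\Psi_2-ic\,\eta_1\wedge\eta_2+iA\wedge\Psi_1,\qquad \psi=-i\eta_1\wedge\eta_2\wedge\Psi_2+iA\wedge\Psi_3 .$$
Horizontal four-forms vanish, so
$$c\psi-\tfrac12\omega^2=-iA\wedge\nu=i_{X_1+iX_2}(\eta_1\wedge\eta_2\wedge\nu),$$
and (\ref{nu}) follows from (\ref{Q}).
\end{prf}

Thus (\ref{ansatz}) is a stable pair with sections $e_1,e_2$ exactly when $\nu$ is real and nowhere zero. In that case
\begin{equation}
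\phi=\tfrac12\eta_1\wedge\eta_2\wedge\nu,\qquad \theta_1-i\theta_2=i\Psi_0\bar A-\Psi_1 .
\label{theta}
\end{equation}

\subsection{The general solution}

We need a version for $T\oplus T^*$ of the straightening of commuting vector fields.

\begin{lem}\label{straight}
Let $u_1,u_2$ be Courant-commuting sections with constant inner products $g_{jl}$ and linearly independent vector field parts. Then locally, after an equivalence, $H=0$ and there are coordinates in which
$$u_j=\frac{\partial}{\partial s_j}+\sum_l g_{jl}\,ds_l .$$
\end{lem}

\begin{prf}
Write $u_j=X_j+\xi_j$. The $X_j$ commute, so we may take $X_j=\partial/\partial s_j$ on a product of balls about the origin in $\R^2\times\R^3$. The forms $\alpha_j=\xi_j-\sum g_{jl}ds_l$ satisfy $\alpha_j(X_l)+\alpha_l(X_j)=0$, so there is a two-form $B$ with $i_{X_j}B=\alpha_j$. After applying it the $u_j$ have the stated form, and by (\ref{bracket}) the new $H$ satisfies $i_{X_2}i_{X_1}H=0$.

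Let $m_t$ be multiplication by $t$ on the $\R^2$ factor and $E=s_1X_1+s_2X_2$. The homotopy formula gives
$$H=m_0^*H+dB',\qquad B'=\int_0^1m_t^*(i_EH)\,\frac{dt}{t}.$$
Here $i_{X_j}B'=0$ because $i_{X_j}i_EH=0$. Also $m_0^*H=dB''$ with $B''$ pulled back from $\R^3$. The B-field $-B'-B''$ removes $H$ and fixes the $u_j$.
\end{prf}

We can now describe all solutions. Write $\zeta=s_1+is_2$ for the coordinate on $\C$, and $\Psi_{ev}=\Psi_0+\Psi_2$, $\Psi_{od}=\Psi_1+\Psi_3$.

\begin{thm}\label{main}
Let $\Psi$ be a closed complex form on an open set $U\subset\R^3$ such that $\nu=\Psi_1\wedge\Psi_2-\Psi_0\Psi_3$ is a real volume form. Then
\begin{equation}
\rho_1+i\rho_2=(1-i\,ds_1\wedge ds_2)\wedge\Psi_{ev}+i\,d\zeta\wedge\Psi_{od}
\label{model}
\end{equation}
is an untwisted solution on $\C\times U$, with volume form $\frac12ds_1\wedge ds_2\wedge\nu$.

Every solution, for any $H$, is equivalent near each point to one of these.

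Two of them are locally equivalent if and only if the forms $\Psi$ are related by a composition of the following:
\begin{itemize}
\item[(a)] a local diffeomorphism of $\R^3$;
\item[(b)] $\Psi\mapsto(\exp b)\wedge\Psi$, for a real closed two-form $b$;
\item[(c)] for a complex function $g$, with $a=dg$, the transformation
\begin{eqnarray*}
\Psi_{ev}&\mapsto&(1+\tfrac12a\wedge\bar a)\wedge\Psi_{ev}-ia\wedge\Psi_{od},\\
\Psi_{od}&\mapsto&(1-\tfrac12a\wedge\bar a)\wedge\Psi_{od}+i\bar a\wedge\Psi_{ev}.
\end{eqnarray*}
\end{itemize}
\end{thm}

\begin{prf}
Apply Lemma \ref{alg} with $e_j=\partial/\partial s_j+ds_j$. It shows that (\ref{model}) is stable with the stated volume form. Both $\tau$ and, by (\ref{e2}), $e_2\cdot\tau=\hat\rho_1-i\hat\rho_2$ are closed. So we have a solution.

Now take any solution. By Proposition \ref{commute} and Lemma \ref{straight} we may assume locally that $H=0$ and $e_j=\partial/\partial s_j+ds_j$. By Lemma \ref{alg}, $\tau$ has the form (\ref{model}) with $\Psi$ horizontal and $\nu$ real and non-zero. The operator $\LL_{e_j}$ is now the Lie derivative along $\partial/\partial s_j$, and it annihilates $\tau$. Hence $\Psi$ is pulled back from $\R^3$, and $d\tau=0$ says that $d\Psi=0$.

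Finally, an equivalence between two models matches their sections $e_j$. Its diffeomorphism therefore preserves $\partial/\partial s_j$, and after using (a) it is $\zeta\mapsto\zeta'=\zeta+g$ for a function $g=g_1+ig_2$ on $\R^3$. Its B-field is closed and satisfies $ds_j'=ds_j-i_{X_j}B$, so
$$B=dg_1\wedge ds_1+dg_2\wedge ds_2+b$$
with $b$ closed and pulled back from $\R^3$. Conversely every choice of $g$ and $b$ takes the sections of one model to those of another. The term $b$ gives (b). If $b=0$, put $A=d\zeta$ and $A'=A+a$. Then $\kappa=\exp(\frac12A\wedge\bar A)$ and $B=\frac12(\bar a\wedge A+a\wedge\bar A)$, from which
\begin{eqnarray*}
(\exp B)\wedge\kappa&=&\kappa'\wedge(1+\tfrac12a\wedge\bar a)-A'\wedge\bar a,\\
(\exp B)\wedge A&=&A'\wedge(1-\tfrac12a\wedge\bar a)-\kappa'\wedge a .
\end{eqnarray*}
Substituting in (\ref{model}) gives (c).
\end{prf}

\begin{rmk}
Globally, a solution is the same thing as an atlas of the models (\ref{model}) glued by a cocycle of these equivalences. Given the atlas, a partition of unity expresses the closed two-forms on the overlaps as differences of local two-forms, whose common exterior derivative provides $H$.
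\end{rmk}

\begin{ex}
Suppose that $c\ne0$, and use $GL(2,\R)$ to make $c=\Psi_0=1$. Transformation (c) with $d\bar g=i\Psi_1$ removes $\Psi_1$, and (b) removes the real part of $\Psi_2$. This leaves $\Psi=1+i\sigma-\nu$ with $\sigma$ an arbitrary real closed two-form. It is the structure of \cite[Theorem 5]{Hit}, with $\omega=\sigma-ds_1\wedge ds_2$.
\end{ex}

\subsection{Normal forms in the remaining case}

When $c=0$ the algebraic condition on $\Psi$ can be solved too. The simplest way is to repeat the argument with a degenerate plane in place of the definite one. Subscripts on $G$ below denote partial derivatives.

\begin{thm}\label{free}
Near each point, a solution with $c=0$ is equivalent, up to the action of $SL(2,\R)$, to the untwisted solution
\begin{eqnarray*}
\rho_1&=&dx\wedge dt+ds\wedge dG_p-dG_x\wedge dq+ds\wedge(dt+K\,dx)\wedge dp\wedge dq,\\
\rho_2&=&ds\wedge dx+dp\wedge dq,
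\end{eqnarray*}
where $s,t,x,p,q$ are coordinates and $G,K$ are real functions of $x,p,q$. Conversely, any two such functions give a solution, and it has $\theta_1=dG_p$, $\theta_2=-dx$.
\end{thm}

\begin{prf}
The sections $z_1^2v_{11}+2z_1z_2v_{12}+z_2^2v_{22}$ do not all lie in $T^*$ at the given point, since their span is not isotropic. So after using $SL(2,\R)$ we may assume that $v_{22}\notin T^*$. The only null vectors in the span of $v_{12},v_{22}$ are the multiples of $v_{22}$, so the vector field parts of these two sections are independent. By Lemma \ref{straight} we may take
$$H=0,\qquad v_{12}=\frac{\partial}{\partial s}+ds,\qquad v_{22}=2\frac{\partial}{\partial t},$$
and by Proposition \ref{commute}, $\rho$ is independent of $s$ and $t$.

The relations $v_{22}\cdot\rho_2=0$ and $\frac12v_{22}\cdot\rho_1=-v_{12}\cdot\rho_2$ now give
\begin{eqnarray*}
\rho_2&=&\Phi_2+ds\wedge(\Phi_1+\Phi_3),\\
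\rho_1&=&ds\wedge dt\wedge\Phi_2-dt\wedge(\Phi_1+\Phi_3)+\Xi_2+ds\wedge(\Xi_1+\Xi_3),
\end{eqnarray*}
where $\Phi_m,\Xi_m$ are real closed $m$-forms on $\R^3$. By (\ref{Q}), the contractions of $\phi$ with the vector parts of $v_{22}$ and $v_{12}$ are $-\frac12\omega_2^2$ and $-\frac12\omega_1\wedge\omega_2$. This says that
\begin{equation}
\phi=\tfrac12ds\wedge dt\wedge\Phi_1\wedge\Phi_2,\qquad \Phi_1\wedge\Xi_2+\Xi_1\wedge\Phi_2=0 .
\label{constraint}
\end{equation}
In particular $\Phi_1\wedge\Phi_2\ne0$, so by Darboux's theorem there are coordinates with $\Phi_1=dx$ and $\Phi_2=dp\wedge dq$. The B-field $d(h\,dq)$, for a function $h(x,p,q)$, adds $h_p\,dx\wedge dp\wedge dq$ to $\Phi_3$, and we use it to make $\Phi_3=0$.

Choose $G$ with $\Xi_1=dG_p$. By (\ref{constraint}) the closed form $\Xi_2+dG_x\wedge dq$ has zero wedge product with $dx$. By the Poincar\'e lemma on the level sets of $x$, it equals $dx\wedge dg$ for some function $g(x,p,q)$. Replacing $t$ by $t+g$ absorbs this term and alters only $\Xi_3$, which we write as $K\,dx\wedge dp\wedge dq$. This is the stated form.

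Conversely, the displayed forms are closed. Put $\phi=\frac12ds\wedge dt\wedge dx\wedge dp\wedge dq$. Then $\psi_2=0$ and $\psi_1=i_Y\phi$ with $Y=2(\partial/\partial x-K\partial/\partial t)$, and (\ref{Q}) gives
$$P(\rho_1,\rho_2)=\phi\otimes\left(\frac{\partial}{\partial s}-\frac12i_Y\omega_2\right)=\phi\otimes\left(\frac{\partial}{\partial s}+ds\right).$$
So the pair is stable and $v_{12}=\partial/\partial s+ds$. Since $\LL_{v_{12}}\rho=0$, the forms $\hat\rho_j=\pm v_{12}\cdot\rho_j$ are closed. Their degree one parts are as stated.
\end{prf}

The forms $\theta_j$ are unchanged by B-fields. Hence the map $(x,G_p)$ to the plane is a local invariant of the solution, up to diffeomorphisms of the source and affine transformations of the target. It is an arbitrary smooth map from $\R^3$ to $\R^2$ of rank at least one. For $G=p\,y(x)$ its image is the graph of $y$, so no finite list of normal forms can cover even an open dense subset of every solution. Where the rank is two, however, there are no local invariants.

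\begin{prp}
Near a point where $\theta_1\wedge\theta_2\ne0$, a solution with $c=0$ is equivalent to (\ref{model}) with $\Psi=dw+\frac i2d\bar w\wedge dr$, where $(w,r)$ are coordinates on $\C\times\R$.
\end{prp}

\begin{prf}
By (\ref{theta}), $\Psi_1=dw$ with $dw\wedge d\bar w\ne0$. Choose $r$ so that $\nu=\frac i2dw\wedge d\bar w\wedge dr$. Then
$$\Psi_2=\tfrac i2d\bar w\wedge dr+dw\wedge(\beta\,d\bar w+\beta'dr),\qquad \partial\beta/\partial r=\partial\beta'/\partial\bar w .$$
Transformation (c) adds $i\,dw\wedge dg$ to $\Psi_2$. Integrating in $r$ we first remove $\beta'$. Then $\beta$ is independent of $r$, and is removed by solving a $\bar\partial$-equation in the plane.

Now write $w=x+iy$ and take $b=d(h_1dx+h_2dy)$ with $h_1,h_2$ real. Transformation (b) adds $\partial_r(ih_1-h_2)\,dx\wedge dy\wedge dr$ to $\Psi_3$, and one more integration makes $\Psi_3=0$.
\end{prf}

\begin{ex}
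Make all five coordinates in Theorem \ref{free} periodic, and take $K=0$ and $G=y(x)\sin p$ with $y$ positive and periodic. These solutions on $T^5$ all lie in one cohomology class. The critical values of $(x,G_p)$ form the graphs of $\pm y$, so that class contains an infinite-dimensional family of inequivalent critical points.
\end{ex}

\section{Compact manifolds}

\subsection{Betti numbers}

From now on $M$ is compact. We first record the topological content of Hitchin's case.

\begin{prp}\label{generic}
If $M$ carries a solution with $c\ne0$, then $H$ is exact, $M$ fibres over $T^2$, and $b_1\ge2$, $b_2\ge1$.
\end{prp}

\begin{prf}
Exactness follows from (\ref{closed}). By (\ref{theta}) the closed forms $\theta_1,\theta_2$ are independent on the plane spanned by $X_1,X_2$. Following Tischler \cite{Tis}, approximate them by closed forms with rational periods. Suitable multiples of these integrate to a submersion onto $T^2$, which is a fibration. The form $i_{X_2}i_{X_1}\phi$ is closed, and its product with $\theta_1\wedge\theta_2$ is a volume form. Hence $[\theta_1]\cup[\theta_2]\ne0$.
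\end{prf}

The sum of the two bounds holds in all cases.

\begin{thm}\label{betti}
If a compact five-manifold carries a solution, for any $H$, then $b_1+b_2\ge3$. Equivalently, its total Betti number is at least $8$. Equality holds for $T^2\times S^3$. If $H$ is exact, then $b_1$ and $b_2$ are both positive.
\end{thm}

\begin{prf}
The equivalence is Poincar\'e duality. On $T^2\times S^3$ we take (\ref{model}) with $\Psi=1-\nu$, which is an example from \cite{Hit}. By Proposition \ref{generic} we may now assume that $c=0$. Put
$$V=\int_M\phi>0,\qquad J=\begin{pmatrix}0&-V\\ V&0\end{pmatrix}.$$
By (\ref{pairing}) the matrix $\int_M\langle\rho_j,\hat\rho_l\rangle$ is $4J$.

Suppose that $H$ is not exact. The integrated pairing descends to $d_H$-cohomology, so $\rho_1,\rho_2$ are independent in the even $d_H$-cohomology. By (\ref{closed}), any $d_H$-closed even form is $\omega+\psi$ with $[\omega]$ in the kernel of the cup product with $[H]$. This kernel has dimension $b_2-1$. If $\omega=d\alpha$, subtracting $d_H\alpha$ leaves a closed four-form, whose twisted class depends only on its de Rham class. Hence $2\le(b_2-1)+b_4$, which is the required bound since $b_4=b_1$.

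If $H$ is exact we may take $H=0$, and then each of $\omega_j,\psi_j,\theta_j,\chi_j$ is closed. The matrices
$$C_{jl}=\int_M\psi_j\wedge\theta_l,\qquad D_{jl}=-\int_M\omega_j\wedge\chi_l$$
have ranks at most $b_1$ and $b_2$ respectively, and $C+D=4J$. When $c=0$, formula (\ref{Q}) shows that $f$ is linear in $(\psi_1,\psi_2)$. So $\phi$ is homogeneous of degree $1/2$ in these components, and (\ref{var}) with $\dot\rho_j=\psi_j$ gives
$$\psi_2\wedge\theta_1-\psi_1\wedge\theta_2=2\phi .$$
Thus $C=S+J$ and $D=-S+3J$ with $S$ symmetric. Neither matrix is zero, and $\det D-\det C=8V^2$, so at least one has rank two.
\end{prf}

\subsection{Torus bundles}

Let $N$ be a compact connected oriented three-manifold and $M\to N$ a principal bundle with group $T^2=\C/\Lambda$. A connection is a complex one-form $A=\eta_1+i\eta_2$ on $M$. Its curvature $F=F_1+iF_2=dA$ is a closed form on $N$, whose class $[F]\in H^2(N,\C)$ is independent of the connection. Call a solution {\it adapted} if its vector fields $X_1,X_2$ generate the action of $1,i\in\C$.

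If such a solution has $c=0$, then by (\ref{theta}) the form
$$\Theta=\Psi_1=-\theta_1+i\theta_2$$
is closed and horizontal, and so descends to $N$. The next proposition produces solutions from data on $N$ alone.

\begin{prp}\label{construct}
Let $A$ be a connection, and let $\Theta,\gamma$ be complex forms of degrees one and two on $N$ such that
\begin{equation}
d\Theta=0,\qquad d\gamma+iF\wedge\Theta=0,\qquad \Theta\wedge\gamma\ \hbox{ is a real volume form.}
\label{reduced}
\end{equation}
Then $\tau=\kappa\wedge\gamma+iA\wedge\Theta$ is an adapted solution for $H=\eta_1\wedge F_1+\eta_2\wedge F_2$. If $F_1\wedge\Theta=F_2\wedge\Theta=0$, it is also a solution for $H=0$.
\end{prp}

\begin{prf}
By Lemma \ref{alg} the pair is stable, with $e_j=X_j+\eta_j$. Forms of degree four on $N$ vanish. So $H$ is closed and, using $H\wedge A=i\eta_1\wedge\eta_2\wedge F$,
$$d\tau=-\eta_1\wedge\eta_2\wedge F\wedge\Theta=H\wedge\tau .$$
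Since $d\eta_2=F_2=i_{X_2}H$, formula (\ref{lie}) gives $d_H(e_2\cdot\tau)={\mathcal L}_{X_2}\tau=0$. By (\ref{tau}) this is $d_H\hat\rho=0$.

Under the extra hypothesis $d\tau=0$, and $d(e_2\cdot\tau)=F_2\wedge\tau=iA\wedge F_2\wedge\Theta=0$.
\end{prf}

The last condition in (\ref{reduced}) holds for $\gamma=*\bar\Theta$ whenever the complex form $\Theta$ has no zeros. This link between positivity and harmonic forms goes back, for real forms, to Calabi \cite{Cal}. A real harmonic one-form must vanish somewhere unless $N$ fibres over the circle. For a complex one, however, vanishing is a condition of codimension six, and we shall avoid it by varying the connection. The following lemma shows that there are enough variations.

\begin{lem}\label{onto}
Fix a metric on $N$, a non-zero complex harmonic one-form $\Theta_0$, and a point $n\in N$. For a complex one-form $\alpha$, let $h_\alpha$ solve $d\!*\!dh_\alpha=d\alpha\wedge\Theta_0$. Then $\alpha\mapsto dh_\alpha(n)$ maps onto $T_n^*N\otimes\C$.
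\end{lem}

\begin{prf}
The map is complex linear. If it is not surjective, there is a non-zero $u\in T_nN\otimes\C$ with $u(h_\alpha)=0$ for all $\alpha$. Let $\Gamma$ be the derivative along $u$ of the Green's function with respect to its pole at $n$. Then $\int_N\Gamma\,d\alpha\wedge\Theta_0=0$ for all $\alpha$ supported away from $n$, and therefore
\begin{equation}
d\Gamma\wedge\Theta_0=0\quad\hbox{on }N\setminus\{n\}.
\label{dipole}
\end{equation}
In normal coordinates $y$ at $n$, the standard expansion of the Green's function gives, up to a constant factor,
$$d\Gamma=d\Gamma_0+o(|y|^{-3}),\qquad \Gamma_0=\frac{u\cdot y}{|y|^3}.$$

Locally $\Theta_0$ is the derivative of a harmonic function. By Aronszajn's theorem \cite{Aro}, a harmonic function which vanishes to infinite order at a point vanishes near that point. As $N$ is connected, $\Theta_0$ vanishes to infinite order nowhere. So its leading Taylor term at $n$ is $dq$, for a non-zero homogeneous polynomial $q$ of some degree $m\ge1$.

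The leading term of (\ref{dipole}) is $d\Gamma_0\wedge dq=0$. Contracting with the Euler vector field gives $2\Gamma_0\,dq+mq\,d\Gamma_0=0$, so $q^2\Gamma_0^m$ is constant on $\R^3\setminus\{0\}$. It is not identically zero. But $u\cdot y=0$ is a pair of real linear equations in three unknowns, so $\Gamma_0$ has a zero. This is a contradiction.
\end{prf}

\begin{thm}\label{bundle}
Let $M\to N$ be a principal $T^2$-bundle and $\vartheta\in H^1(N,\C)$. There is an adapted solution, for some $H$, with $c=0$ and $[\Theta]=\vartheta$ if and only if
$$\vartheta\ne0\qquad\hbox{and}\qquad\vartheta\cup[F]=0 .$$
Consequently adapted solutions with $c=0$ exist if and only if either $b_1(N)\ge2$, or $b_1(N)=1$ and $[F]=0$.
\end{thm}

\begin{prf}
Take such a solution, and let $\omega=\omega_1+i\omega_2$ be the two-form component of $\tau$. It is closed. For any connection $A$, Lemma \ref{alg} shows that $\gamma=\omega-iA\wedge\Theta$ is horizontal and that $\Theta\wedge\gamma=\nu$. Also $d\gamma=-iF\wedge\Theta$ is horizontal, so $\gamma$ descends to $N$ and satisfies (\ref{reduced}). In particular $\vartheta\cup[F]=0$. If $\Theta=dw$ for a function $w$, then
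$$\nu=d\left(w\gamma+\tfrac i2w^2F\right),$$
which is impossible for a volume form on $N$. So $\vartheta\ne0$.

Conversely, fix a metric on $N$, the harmonic representative $\Theta_0$ of $\vartheta$, and a connection with curvature $F^0$. By Lemma \ref{onto} and compactness there are complex one-forms $\alpha_1,\dots,\alpha_k$ such that the $dh_{\alpha_j}(n)$ span $T_n^*N\otimes\C$ over $\R$ at every point $n$. For $\epsilon\in\R$ and $t\in\R^k$ put $F'=\epsilon F^0+\sum t_j\,d\alpha_j$. We look for $\Theta=\Theta_0+dw$ with
\begin{equation}
d\!*\!\bar\Theta+iF'\wedge\Theta=0,
\label{pde}
\end{equation}
that is,
$$d\!*\!d\bar w+iF'\wedge dw=-iF'\wedge\Theta_0 .$$
The left hand side is a real linear operator from $C^{2,1/2}$ functions modulo constants to $C^{0,1/2}$ three-forms of integral zero. It is invertible when $F'=0$, and hence for small $(\epsilon,t)$. The right hand side has integral zero because $\vartheta\cup[F]=0$. So for small $(\epsilon,t)$ there is a unique solution $\Theta_{\epsilon,t}$. It is smooth by elliptic regularity, and it depends smoothly on the parameters in the $C^1$ norm.

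At $(\epsilon,t)=0$ we have $\Theta=\Theta_0$ and $\partial\bar\Theta/\partial t_j=-i\,dh_{\alpha_j}$. Thus for all small $(\epsilon,t)$ the derivative of $\Theta_{\epsilon,t}(n)$ with respect to $t$ has rank six at every $n$. Fix a small $\epsilon>0$. The set of $(n,t)$ with $t$ small and $\Theta_{\epsilon,t}(n)=0$ is then a $C^1$ manifold of dimension $k-3$, and its projection to $\R^k$ has measure zero. We can therefore choose $t$ so that $\Theta=\Theta_{\epsilon,t}$ has no zeros.

The form $F=F'/\epsilon$ differs from $F^0$ by an exact form, so it is the curvature of a connection on $M$. Put $\gamma=*\bar\Theta/\epsilon$. Then $\Theta\wedge\gamma$ is a positive multiple of the Riemannian volume form, and (\ref{pde}) gives (\ref{reduced}). Proposition \ref{construct} provides the solution.

The last assertion follows because $\vartheta\cup[F]=0$ is one complex linear equation on $H^1(N,\C)$, which by Poincar\'e duality is trivial only if $[F]=0$.
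\end{prf}

\begin{rmk}
If $[F]\ne0$, the three-form $H$ of Proposition \ref{construct} is not exact. To see this, choose a closed complex one-form $\alpha$ with $\int_NF\wedge\alpha=i$, and write $\Re(F\wedge\alpha)=d\beta$ on $N$. Then $\Re(A\wedge\alpha)-\beta$ is closed on $M$. Its product with $H$ is $\eta_1\wedge\eta_2\wedge\Re(iF\wedge\alpha)$, which has non-zero integral.
\end{rmk}

\begin{ex}
Let $N$ be the connected sum of $k\ge2$ copies of $S^1\times S^2$. Choose the bundle whose two Chern classes take the values $(1,0)$ and $(0,1)$ on two of the spheres. Then $\pi_2(N)\to\pi_1(T^2)$ is surjective, so $\pi_1(M)=\pi_1(N)$. Thus every free group of finite rank $k\ge2$ is the fundamental group of a compact manifold with a twisted solution.
\end{ex}

\subsection{An untwisted solution without a fibration}

We finally show that the fibration of Proposition \ref{generic} can fail to exist in the original, untwisted, setting of \cite{Hit}.

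\begin{thm}\label{nofibre}
There is a compact five-manifold which carries a solution with $H=0$ and does not fibre over the circle. It carries no solution with $c\ne0$.
\end{thm}

\begin{prf}
Let $T^3=\C/5\Z[i]\times\R/\Z$, with coordinates $w=x+iy$ and $r$. The closed forms $dw$ and $\gamma_0=\frac i2d\bar w\wedge dr$ satisfy $dw\wedge\gamma_0=dx\wedge dy\wedge dr$. Cut two copies of $T^3$ along the disc $\{|w|\le1,\ r=0\}$ and glue them crosswise. This gives a double cover $\pi:N\to T^3$ branched along the boundary circle. The double cover of a ball branched along an unknotted circle is $S^2\times[0,1]$, so $N=T^3\#T^3$.

Put $\Theta=\pi^*dw$. The real form $\Theta\wedge\pi^*\gamma_0$ vanishes only on the branch circle. We correct it there by a device familiar from branched covers of symplectic manifolds. Near the circle use coordinates $t\in\R/2\pi\Z$ and $\lambda=\lambda_1+i\lambda_2$ in a small disc, with
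$$w=R\exp(it),\qquad (R-1)+ir=\lambda^2 .$$
Let $\alpha$ be a real one-form with compact support in the disc, such that $d\alpha=d\lambda_1\wedge d\lambda_2$ near $\lambda=0$. Put
$$\gamma=\pi^*\gamma_0+\epsilon\,d(i\alpha/w).$$
Since $dw/w=dR/R+i\,dt$, and $R$ is a function of $\lambda$, we find in these coordinates
$$\Theta\wedge\gamma=-dt\wedge\left(4R|\lambda|^2\,d\lambda_1\wedge d\lambda_2+\epsilon\,d\alpha\right).$$
For small $\epsilon>0$ this is real and nowhere zero. So $\Theta$ and $\gamma$ are closed forms on $N$ whose product is a real volume form.

Let $\mu$ be a real two-form of integral one on $\C/5\Z[i]$, supported outside the disc $|w|\le2$. Over its support $N$ has two separate sheets. Let $F_j$ be the pull-back of $\mu$ on the $j$-th sheet, extended by zero. The $F_j$ are closed and integral, and $F_j\wedge\Theta=0$. Their classes are linearly independent, as one sees by integrating over the two tori above $r=1/2$. Let $M\to N$ be a principal $\C/\Z[i]$-bundle with a connection of curvature $F_1+iF_2$. By Proposition \ref{construct} it carries a solution with $H=0$.

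Suppose that $M$ fibres over the circle. Then there is a non-zero homomorphism $\pi_1(M)\to\Z$ with finitely generated kernel. Since $[F_1],[F_2]$ are independent, $H^1(M,\R)=H^1(N,\R)$, so the homomorphism factors through $\pi_1(N)=\Z^3*\Z^3$. Its kernel there is a non-trivial finitely generated normal subgroup of infinite index. But in a free product of two non-trivial groups, every non-trivial finitely generated normal subgroup has finite index \cite{Bau}. This is a contradiction. The last assertion follows from Proposition \ref{generic}.
\end{prf}

\begin{rmk}
By Theorem \ref{betti} a compact simply connected manifold carries no untwisted solution. A twisted one would require $b_2\ge3$ and, by Section \ref{cx}, a locally free volume-preserving action of $\R^2$. We have not been able to decide whether such a solution exists.
\end{rmk}

\end{document}
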